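\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{corollaryalph}[theoremalph]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ph}{\operatorname{PH}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{$C^r$-Stability conjecture up to conjugacy\\ for certain partially hyperbolic diffeomorphisms}
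\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r\in\mathbb{N}_{\geq 2}\cup\{\infty\}$ and let $f$ be a partially hyperbolic diffeomorphism whose center bundle is $1$-dimensional and carries an invariant orientation. We show that if $f$ is $C^r$-structurally stable, then it has the shadowing property and satisfies topological versions of Axiom~A and strong transversality. Dynamical coherence is not assumed. If $f$ is modeled, up to leaf conjugacy, on an Anosov flow, a circle extension of an Anosov diffeomorphism or a toral automorphism, then $f$ is topologically conjugate to a diffeomorphism satisfying Axiom~A and strong transversality. So for these families the $C^r$-stability conjecture holds up to conjugacy. Whether $f$ itself satisfies Axiom~A is left open.
\end{abstract}

\section{Introduction}

A diffeomorphism is \emph{$C^r$-structurally stable} if it is topologically conjugate to every diffeomorphism in a $C^r$-neighborhood. Palis and Smale~\cite{PS} conjectured that this property is equivalent to Axiom~A together with strong transversality. Robbin~\cite{Rb} and Robinson~\cite{R2} proved that these conditions are sufficient. Their necessity is the \emph{$C^r$-stability conjecture}. Ma\~n\'e~\cite{M2} proved it for $r=1$, using perturbation lemmas that are specific to the $C^1$-topology.

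Much less has been proved for $r\geq 2$, see the questions of Pujals~\cite{Pu}. Structurally stable diffeomorphisms are Kupka--Smale~\cite{R1}, and distortion arguments apply to one-dimensional maps~\cite{KSS} and to dominated splittings on surfaces~\cite{PuS}. In higher dimensions, even the topological content of the conjecture is in question. \emph{Does a $C^r$-structurally stable diffeomorphism have the shadowing property and a spectral decomposition? Is it conjugate to a diffeomorphism satisfying Axiom~A and strong transversality?}

For partially hyperbolic diffeomorphisms with $1$-dimensional center, Gan--Shi~\cite{GS} proved the $C^r$-closing lemma. Shi--Wang~\cite{SW} extended it to chain recurrence when the center is oriented and the diffeomorphism is dynamically coherent. For structurally stable systems, these works give density of periodic points, and to our knowledge they are the closest earlier results. Their key idea is to compose with the flow of a vector field transverse to the strong bundles, which pushes all orbits in the same center direction. We use this idea to answer the questions above.
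\medskip

Let $M$ be a closed connected Riemannian manifold. A sequence $\bx=(x_k)_{k\in\Z}$ is an \emph{$\varepsilon$-pseudo orbit} of $f$ if $d(f(x_k),x_{k+1})\leq\varepsilon$ for all $k$. We say that $f$ has the \emph{shadowing property} if for every $\delta>0$ there is $\varepsilon>0$ such that each $\varepsilon$-pseudo orbit stays $\delta$-close to a true orbit. The chain recurrent set is $\CR(f)$ and the set of periodic points is $\per(f)$. A compact invariant set is \emph{isolated} if it is the maximal invariant set of some neighborhood.

A diffeomorphism $f$ is \emph{partially hyperbolic} if there is a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into non-trivial bundles, and $n\geq1$, such that at every $x\in M$
\[
\|Df^n|_{E^s_x}\|<\min\{1,m(Df^n|_{E^c_x})\},\qquad
\max\{1,\|Df^n|_{E^c_x}\|\}<m(Df^n|_{E^u_x}),
\]
where $m(\cdot)$ is the conorm.

\begin{notation}
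We write $\ph^r_1(M)$ for the open set of partially hyperbolic $C^r$-diffeomorphisms such that $\dim E^c=1$ and $E^c$ has an orientation preserved by $Df$. A \emph{center curve} is an integral curve of the positive unit vector field of $E^c$.
\end{notation}

For $f\in\ph^r_1(M)$ there is a $C^\infty$ vector field $X$ transverse to $E^s\oplus E^u$. Let $X_\tau$ be its flow. Our first result only needs stability inside the family $X_\tau\circ f$.

\begin{theoremalph}\label{Thm:A}
Let $f\in\ph^1_1(M)$ and let $X$ be a $C^\infty$ vector field transverse to $E^s\oplus E^u$. Assume that
\begin{equation}\label{S}
X_\tau\circ f\text{ is topologically conjugate to $f$ for all $\tau$ close to $0$.}\tag{S}
\end{equation}
This holds in particular if $f\in\ph^r_1(M)$ is $C^r$-structurally stable for some $r\in\mathbb{N}_{\geq2}\cup\{\infty\}$. Then:
\begin{enumerate}
\item $f$ has the shadowing property on $M$.
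\item $\CR(f)=\overline{\per(f)}$. This set is a finite disjoint union of isolated transitive sets, and $f$ is expansive on it.
\item There are $\ell>0$ and a compact set $V$ with $f(V)\subset\Int V$, possibly empty or equal to $M$, such that, uniformly over center curves $\gamma$ of length at most $\ell$,
\begin{align*}
\operatorname{length}f^n(\gamma)&\to0\quad\text{as }n\to+\infty,\quad\text{if $\gamma$ meets }V,\\
\operatorname{length}f^n(\gamma)&\to0\quad\text{as }n\to-\infty,\quad\text{if $\gamma$ meets }M\setminus\Int V.
\end{align*}
\end{enumerate}
\end{theoremalph}

By Item 3, the center is topologically contracted or topologically expanded on each transitive piece, and no orbit goes from a contracted piece to an expanded one. For an Axiom~A diffeomorphism in $\ph^1_1(M)$, this last property is exactly strong transversality.
\medskip

For the classical families of examples, which are those listed in~\cite{SW}, we obtain a hyperbolic model. Consider a non-singular $C^\infty$ flow $\psi$ and a $C^\infty$ diffeomorphism $B$ on $M$ of one of the following kinds:
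\begin{itemize}
\item[(a)] $\psi$ is an Anosov flow and $B=\id$;
\item[(b)] $\psi$ is a free circle action, and $B$ commutes with $\psi$ and induces an Anosov diffeomorphism on the quotient;
\item[(c)] $B$ is a toral automorphism, $\psi$ is the linear flow along an eigenvector with positive eigenvalue, and the other eigenvalues are off the unit circle.
\end{itemize}
We say that $f\in\ph^1_1(M)$ is \emph{of classical type} if there are such a pair $(\psi,B)$, a homeomorphism $\Theta$ of $M$ whose inverse maps orbit segments of $\psi$ onto center curves, and a continuous function $T\colon M\to\R$, positive in case (a), such that
\[
\Theta\circ f\circ\Theta^{-1}(x)=\psi_{T(x)}(Bx).
\]
For the existence of such leaf conjugacies, see~\cite{HPS} near the models and~\cite{HP} on $3$-dimensional tori and nilmanifolds.

\begin{theoremalph}\label{Thm:B}
Let $r\in\mathbb{N}_{\geq2}\cup\{\infty\}$ and let $f\in\ph^r_1(M)$ be of classical type. If $f$ is $C^r$-structurally stable, or only satisfies \eqref{S}, then $f$ is topologically conjugate to a $C^\infty$ diffeomorphism of $M$ that satisfies Axiom~A and strong transversality.
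\end{theoremalph}

In dimension three, the transitive case needs no assumption on the type.

\begin{corollaryalph}\label{Cor:C}
Let $\dim M=3$ and let $f\in\ph^r_1(M)$ be $C^r$-structurally stable. If $\CR(f)=M$, for instance if $f$ is transitive or preserves a volume, then $f$ is topologically conjugate to a hyperbolic automorphism of $\mathbb{T}^3$.
\end{corollaryalph}

\begin{remark}
These results fall short of the full $C^r$-stability conjecture: we do not prove that $f$ itself is uniformly hyperbolic on $\CR(f)$. This does not follow from \eqref{S} alone. Take the product of an Anosov diffeomorphism with the circle map $\theta\mapsto\theta-\epsilon\sin^3\theta$, for small $\epsilon>0$. It satisfies \eqref{S} for $X=\partial/\partial\theta$, and its periodic points are not hyperbolic.
\end{remark}

\section{Center dynamics and companion orbits}\label{Sec:2}

In~\cite{GS,SW} the push by $X_\tau$ is used to close orbits. We use it to confine them: an orbit of $X_\tau\circ f$ that follows an orbit of $f$ is a one-way barrier for the center dynamics of $f$. The plan is as follows.
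\begin{itemize}
\item In Section~\ref{Sec:setting} we show that under \eqref{S} periodic orbits persist when $\tau$ varies.
\item In Section~\ref{Sec:center} we reduce the dynamics near a pseudo orbit to increasing maps of $\R$ that are monotone in $\tau$.
\item In Section~\ref{Sec:folds} we deduce that nearby orbits cannot form a fold with respect to $\tau$.
\item In Section~\ref{Sec:3} we find conjugacies close to the identity. They provide barriers at all scales.
\end{itemize}

\subsection{Preliminary settings}\label{Sec:setting}

Let $f$ and $X$ be as in Theorem~\ref{Thm:A}, and put $f_\tau=X_\tau\circ f$. Orient $E^c$ so that the center component $X^c$ is positive. Fix an open interval $J\ni0$ such that for $\tau\in J$ the map $f_\tau$ is conjugate to $f$, belongs to $\ph^1_1(M)$, and has the sum of its strong bundles transverse to $X$. Since $X_t\circ f_\tau=f_{\tau+t}$, each $f_\tau$ with $\tau\in J$ satisfies the assumptions of Theorem~\ref{Thm:A}. So whatever we prove for $f$ holds for $f_\tau$, with its own constants.

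\begin{lemma}\label{Lem:persist}
Let $\tau\in J$ and $f_\tau^n(p)=p$. For every neighborhood $U$ of $p$ and all $\tau'$ close to $\tau$, the map $f^n_{\tau'}$ has a fixed point in $U$.
\end{lemma}

\begin{proof}
At a solution of $f^n_\tau(p)=p$, the map $Df^n_\tau-\id$ is invertible on the strong bundles of $f_\tau$. The vector
\[
\partial_\tau f^n_\tau(p)=\sum_{k=1}^nDf_\tau^{n-k}X(f_\tau^k(p))
\]
has positive center component. So the equation is regular, and its solutions form a $1$-dimensional $C^1$ submanifold of $M\times J$. By Sard's theorem, some $\bar\tau\in J$ is a regular value of the projection of this submanifold to $J$ for every $n$. Center multipliers are positive, so all periodic points of $f_{\bar\tau}$ are hyperbolic. By conjugacy, every fixed point of $f^n_\tau$ with $\tau\in J$ is isolated and has index $\pm1$. Such a point persists.
\end{proof}

By~\cite{Go} there are continuous Euclidean norms on the three bundles for which partial hyperbolicity holds with $n=1$. We put $|v|=\max\{|v^s|,|v^c|,|v^u|\}$, identify each $E^c_x$ with $\R$, and write $v=(w,c)$ with $w=v^{su}=v^s+v^u$ and $c=v^c$. For $y$ close to $x$, the \emph{height of $y$ over $x$} is
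\[
c(x,y)=(\exp_x^{-1}y)^c\in\R.
\]
It is continuous in $(x,y)$.

\subsection{Center dynamics along a pseudo orbit}\label{Sec:center}

The next proposition replaces the lifted center dynamics of~\cite{SW} when there is no center foliation. Item 3 is the monotonicity discovered in~\cite[Proposition 4.17]{GS} and~\cite[Proposition 3.1]{SW}. The cut-off construction goes back to~\cite{HPS}, and the fixed point argument is similar to one in~\cite{KT}.

\begin{proposition}\label{Prop:center}
There are $\rho,\varepsilon_0,b>0$ and $L>1$ with the following property. For every $\varepsilon_0$-pseudo orbit $\bx$ of $f$, every $|\tau|\leq\varepsilon_0$ and $k\in\Z$, there are an increasing homeomorphism $F^\tau_k$ of $\R$ and a curve $\gamma^\tau_k\colon[-\rho,\rho]\to M$ such that:
\begin{enumerate}
\item $c(x_k,\gamma^\tau_k(c))=c$ and $d(\gamma^\tau_k(c),\gamma^{\tau'}_k(c'))\leq L(|c-c'|+|\tau-\tau'|)$.
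\item $f_\tau(\gamma_k^\tau(c))=\gamma^\tau_{k+1}(F_k^\tau(c))$ whenever $c$ and $F^\tau_k(c)$ lie in $[-\rho,\rho]$.
\item $b(\tau'-\tau)\leq F_k^{\tau'}(c)-F_k^\tau(c)\leq L(\tau'-\tau)$ for $\tau\leq\tau'$ and $c\in\R$.
\item Let $\varepsilon\geq0$ and let $(y_k)$ be an $\varepsilon$-pseudo orbit of $f_\tau$ with $d(x_k,y_k)\leq\rho/L$ for all $k$. Then $a_k=c(x_k,y_k)$ satisfies
\[
|a_k|\leq L\,d(x_k,y_k),\qquad d(y_k,\gamma_k^\tau(a_k))\leq L\varepsilon,\qquad |F_k^\tau(a_k)-a_{k+1}|\leq L\varepsilon.
\]
\item If $\bx$ is $n$-periodic, then $F^\tau_{k+n}=F^\tau_k$ and $\gamma^\tau_{k+n}=\gamma^\tau_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A_k\colon T_{x_k}M\to T_{x_{k+1}}M$ be the block diagonal part of the derivative at $0$ of $\exp^{-1}_{x_{k+1}}\circ f\circ\exp_{x_k}$. There are $\lambda<1<C_0$ such that for small $\varepsilon_0$ one has $\|A_k^{\pm1}\|\leq C_0$, the center block $\mu_k$ is positive, and
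\[
\|A_k^s\|\leq\lambda\min\{1,\mu_k\},\qquad\|(A_k^u)^{-1}\|\leq\lambda\min\{1,\mu_k^{-1}\}.
\]
Put $K=(1-\lambda)^{-1}$. For a bounded sequence $e_k\in (E^s\oplus E^u)_{x_{k+1}}$, the equation $w_{k+1}=A_kw_k+e_k$ has a unique bounded solution in $E^s\oplus E^u$. It is given by geometrically convergent series, and
\begin{equation}\label{Eq:linear}
\sup_k|w_k|\leq K\sup_k|e_k|.
\end{equation}

\paragraph{The extended maps}
Put $b=\frac12\min X^c$ and $C_1=1+\max|X|$. Take $\eta>0$ with
\[
2C_0\eta\leq1,\qquad 4C_0^2\eta<\lambda^{-1}-1,\qquad 4K\eta\leq1,\qquad(1+4KC_1)\eta\leq b.
\]
For $|v|\leq\rho$ and $|\tau|\leq\varepsilon_0$ write
\[
G^\tau_k(v):=\exp^{-1}_{x_{k+1}}f_\tau(\exp_{x_k}v)=A_kv+\tau X(x_{k+1})+R_k(v,\tau).
\]
If $\rho$ and $\varepsilon_0$ are small, then $|R_k(v,\tau)-R_k(v',\tau')|\leq\eta(|v-v'|+|\tau-\tau'|)$. Extend $R_k$, and hence $G_k^\tau$, to all $v$ by precomposing $R_k$ with the componentwise radial retraction onto $\{|v|\leq\rho\}$. The Lipschitz bound is preserved. Each $G^\tau_k$ is then a homeomorphism, and $(G_k^\tau)^{-1}-A_k^{-1}$ is $2C_0^2\eta$-Lipschitz. After reducing $\varepsilon_0$, we also have $K|\tau X(x_{k+1})+R_k|\leq\rho$ everywhere.

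Call an orbit $v_{k+1}=G^\tau_k(v_k)$ \emph{tame} if $\sup_k|v_k^{su}|<\infty$. By \eqref{Eq:linear}, it then satisfies $|v_k^{su}|\leq\rho$.

\begin{claim}\label{Claim:cone}
Let $(\Delta_k)$ be the difference of two distinct orbits of $(G^\tau_k)$, with $\sup_{k\leq j}|\Delta^s_k|<\infty$. Assume that $|\Delta_j^u|<|\Delta_j|$ or that $\sup_{k\geq j}|\Delta^u_k|<\infty$. Then $|\Delta_k^c|>|\Delta_k^{su}|$ for all $k\leq j$, and $\Delta^c_k$ has the same sign for all $k\leq j$.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that $|\Delta^u_k|=|\Delta_k|$, and put $\nu=\max\{1,\mu_k\}$. Then $|\Delta^u_{k+1}|\geq(\lambda^{-1}\nu-\eta)|\Delta_k|$, while the other components of $\Delta_{k+1}$ are at most $(\nu+\eta)|\Delta_k|$. So the equality persists at all later times, and $|\Delta^u|$ grows exponentially. In the same way, if $|\Delta_k^s|=|\Delta_k|$, then $|\Delta^s|$ grows exponentially in the past. For $k\leq j$ the assumptions exclude both cases. The sign is constant because $|\Delta^c_{k+1}-\mu_k\Delta^c_k|\leq\eta|\Delta_k^c|$ and $\mu_k\geq2\eta$.
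\end{proof}

\paragraph{The invariant curves}
Given $j$ and $c$, we construct a tame orbit with $v_j^c=c$. Let $(w_k)$ belong to the compact convex set $\prod_k\{|w_k|\leq\rho\}$. The relations $c_j=c$ and $c_{k+1}=G_k^\tau(w_k,c_k)^c$ determine $(c_k)_{k\in\Z}$, because $G^\tau_k(w_k,\cdot)^c$ is an increasing homeomorphism. Let $(w'_k)$ be the bounded solution of
\[
w'_{k+1}=A_kw'_k+\big(\tau X(x_{k+1})+R_k((w_k,c_k),\tau)\big)^{su}.
\]
The map $(w_k)\mapsto(w'_k)$ sends the product into itself and is continuous for the product topology. The Schauder--Tychonoff theorem gives a fixed point, which is the required orbit.

By the Claim, the positions at time $k$ of all tame orbits form the graph $w=\varphi^\tau_k(c)$ of a $1$-Lipschitz map. Define
\[
\gamma_k^\tau(c)=\exp_{x_k}(\varphi^\tau_k(c),c),\qquad F_k^\tau(c)=G_k^\tau(\varphi^\tau_k(c),c)^c.
\]
The difference quotients of $F_k^\tau$ lie in $[\mu_k-\eta,\mu_k+\eta]$. Items 2 and 5 hold by construction.

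\paragraph{Pseudo orbits and monotonicity}
Let $v_k=(w_k,c_k)$ satisfy $\sup|w_k|<\infty$ and $|v_{k+1}-G^\tau_k(v_k)|\leq\varepsilon$. Put $z_k=w_k-\varphi^\tau_k(c_k)$ and $D=\sup|z_k|$. Comparing the images of $v_k$ and $(\varphi_k^\tau(c_k),c_k)$ gives
\[
|c_{k+1}-F_k^\tau(c_k)|\leq\varepsilon+\eta D,\qquad|z_{k+1}-A_kz_k|\leq2(\varepsilon+\eta D).
\]
By \eqref{Eq:linear} we get $D\leq4K\varepsilon$. This proves Item 4.

A tame orbit for $\tau'$ is such a sequence, with $\varepsilon=C_1|\tau'-\tau|$. Hence $|\varphi^{\tau'}_k-\varphi_k^\tau|\leq4KC_1|\tau'-\tau|$, which gives Item 1. Since $A_k$ is block diagonal,
\[
\big|F^{\tau'}_k(c)-F_k^\tau(c)-(\tau'-\tau)X^c(x_{k+1})\big|\leq\eta(1+4KC_1)|\tau'-\tau|\leq b|\tau'-\tau|.
\]
This proves Item 3.
\end{proof}

Item 3 will often be used in the following form. If $(a_k)$ is an orbit of $(F^\sigma_k)$, $(a'_k)$ is an orbit of $(F_k^{\sigma'})$ and $\sigma<\sigma'$, then
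\begin{equation}\label{Eq:order}
a'_k\geq a_k\quad\Longrightarrow\quad a'_{k+1}\geq a_{k+1}+b(\sigma'-\sigma).
\end{equation}

\textbf{We fix $\tau_0>0$ and $\delta_1>0$ such that}
\[
[-\tau_0,\tau_0]\subset J,\qquad\tau_0\leq\min\Big\{\varepsilon_0,\frac{\rho}{4L^2}\Big\},\qquad
\delta_1<\min\Big\{\frac{\tau_0}2,\frac{b\tau_0}{4L},\frac{\rho}{4L^3}\Big\}.
\]

\subsection{Companions and absence of folds}\label{Sec:folds}

Let $\bx$ be a true orbit of $f$, and let $|\sigma|\leq\delta_1$ and $0<\delta\leq\delta_1$. A \emph{$(\sigma,\delta)$-companion} of $\bx$ is an orbit $(y_k)$ of $f_\sigma$ with $d(x_k,y_k)\leq\delta$ for all $k\in\Z$. We call $\sigma$ its \emph{parameter}. By Item 4 with $\varepsilon=0$, its heights $a_k=c(x_k,y_k)$ form an orbit of $(F_k^\sigma)$, and $y_k=\gamma^\sigma_k(a_k)$. The companion is \emph{above} $\bx$ if $a_k>0$ for all $k$, and \emph{below} $\bx$ if $a_k<0$ for all $k$. The orbit $\bx$ is its own companion, with parameter $0$ and heights $0$.

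Three companions of $\bx$ form a \emph{fold} if their heights satisfy $a^1_k<a^2_k<a^3_k$ for all $k$ in some half-line of $\Z$, and their parameters satisfy
\[
\sigma^2>\max\{\sigma^1,\sigma^3\}\qquad\text{or}\qquad\sigma^2<\min\{\sigma^1,\sigma^3\}.
\]

\begin{proposition}\label{Prop:fold}
There are no folds.
\end{proposition}

\begin{proof}
Suppose that the companions $(y^1_k),(y^2_k),(y^3_k)$ form a fold. By symmetry we may assume that $2\theta:=\sigma^2-\max\{\sigma^1,\sigma^3\}>0$. Put $\tau'=\sigma^2-\theta$ and take $0<\varepsilon<\min\{\varepsilon_0,b\theta/L,\rho/2L^2\}$.

By compactness of $M^4$, the half-line contains times $i<i+n$ at which the quadruples $(x_k,y_k^1,y_k^2,y_k^3)$ are $\varepsilon$-close in each coordinate. Replace the four orbits by the periodic repetitions of their segments over $[i,i+n)$, keeping the notation. These are $n$-periodic $\varepsilon$-pseudo orbits, and now
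\[
-L\delta_1\leq a^1_k<a_k^2<a_k^3\leq L\delta_1\quad\text{for all }k\in\Z.
\]
Apply Proposition~\ref{Prop:center} to the new $\bx$. Items 3 and 4 give, for all $\tau\in[\tau',\tau_0]$,
\begin{equation}\label{Eq:barriers}
F_k^{\tau}(a^1_k)>a^1_{k+1}+b(\tau-\tau'),\qquad F_k^{\tau'}(a_k^2)<a^2_{k+1},\qquad F_k^\tau(a_k^3)>a^3_{k+1}.
\end{equation}

Let $I$ be the set of $\tau\in[\tau',\tau_0]$ for which $(F^\tau_k)$ has an $n$-periodic orbit $(c_k)$ with $a_k^1\leq c_k\leq a^3_k$. It is closed. It contains $\tau'$, because $F_k^{\tau'}$ maps $[a^1_k,a_k^2]$ into $[a^1_{k+1},a^2_{k+1}]$. Let $\tau''=\max I$ and let $(c_k)$ be a corresponding orbit. By \eqref{Eq:barriers},
\[
a^1_k+b(\tau''-\tau')<c_k<a_k^3\quad\text{for all }k.
\]
In particular $\tau''<\delta_1+2L\delta_1/b<\tau_0$.

The points $p_k=\gamma_k^{\tau''}(c_k)$ form an $n$-periodic orbit of $f_{\tau''}$. Since $d(x_k,\gamma_k^0(0))\leq L\varepsilon$, we have
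\[
d(p_k,x_k)\leq L(L\delta_1+\tau_0)+L\varepsilon<\rho/L.
\]
By Lemma~\ref{Lem:persist}, for $\tau$ slightly larger than $\tau''$ the map $f_\tau$ has an $n$-periodic orbit close to $(p_k)$. Its heights lie in $(a_k^1,a_k^3)$, and they form an orbit of $(F^\tau_k)$ by Item 4. So $\tau\in I$, a contradiction.
\end{proof}

We call an orbit $\bx$ of $f$ \emph{attracting} if for arbitrarily small $\delta$ it has a $(\sigma^+,\delta)$-companion above it and a $(\sigma^-,\delta)$-companion below it, for some $\sigma^-<0<\sigma^+$. We call it \emph{repelling} if the same holds with ``above'' and ``below'' exchanged. These companions play the role of the trapping strips in Crovisier's central models~\cite{Cr}.

\begin{lemma}\label{Lem:sides}
Let $\bx$ be an orbit of $f$.
\begin{enumerate}
\item Two companions with parameters $\sigma^-<0<\sigma^+$ are not both above $\bx$, and not both below $\bx$.
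\item If $\bx$ is attracting or repelling, then its only $(0,\delta_1)$-companion is $\bx$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Eq:order}, the heights of the two companions in Item 1 are strictly ordered on some half-line. If they were on the same side of $\bx$, one of them would lie between $\bx$ and the other. This would be a fold.

For Item 2, let $(e_k)$ be the heights of a $(0,\delta_1)$-companion different from $\bx$. Then $e_0\neq0$, and by symmetry we assume that $e_0>0$. The definition provides a companion above $\bx$ with heights $(a_k)$ and $a_0<e_0$. If $\bx$ is attracting, its parameter is positive, and \eqref{Eq:order} gives $0<a_k<e_k$ for all $k\leq0$. If $\bx$ is repelling, its parameter is negative, and the same inequalities hold for all $k\geq0$. In both cases we have a fold.
\end{proof}

\section{Proofs of main theorems}\label{Sec:3}

\subsection{Conjugacies close to the identity}

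Condition \eqref{S} gives no control on the conjugacies. Separability gives such control at a well chosen parameter.

\begin{lemma}\label{Lem:good}
There is $\tau_*\in J$ such that $g=f_{\tau_*}$ has the following property. For every $\delta>0$ there are $\sigma^-<0<\sigma^+$ in $[-\delta,\delta]$ and homeomorphisms $H^\pm$ of $M$ with
\[
d(H^\pm,\id)\leq\delta,\qquad H^\pm\circ g=X_{\sigma^\pm}\circ g\circ H^\pm.
\]
\end{lemma}

\begin{proof}
For each $\tau\in J$ choose a homeomorphism $h_\tau$ with $h_\tau\circ f=f_\tau\circ h_\tau$. Let $\{O_m\}$ be a countable basis of $C^0(M,M)$ and put $J_m=\{\tau:h_\tau\in O_m\}$. A subset of $\R$ has only countably many points that are isolated from one side. So there is $\tau_*$ that is accumulated from both sides by every $J_m$ containing it. On each side of $\tau_*$ we thus find $\tau$ with $|\tau-\tau_*|\leq\delta$ and $d(h_\tau,h_{\tau_*})\leq\delta$. Take $H^\pm=h_\tau\circ h_{\tau_*}^{-1}$.
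\end{proof}

\begin{proposition}\label{Prop:top}
The diffeomorphism $f$ has the following properties.
\begin{itemize}
\item[\rm(P1)] It has the shadowing property.
\item[\rm(P2)] There is $\delta_2>0$ such that if $x\in\CR(f)$, $y\in M$ and $d(f^k(x),f^k(y))\leq\delta_2$ for all $k\in\Z$, then $x=y$.
\item[\rm(P3)] $\CR(f)=\overline{\per(f)}$.
\end{itemize}
\end{proposition}

\begin{proof}
These properties are invariant under conjugacy, so it is enough to prove them for $g$. We apply Section~\ref{Sec:2} to $g$. Take $\delta\leq\delta_1$, and $H^\pm$ and $\sigma^\pm$ as in Lemma~\ref{Lem:good}.

\paragraph{Shadowing}
Let $\bx$ be an $\varepsilon$-pseudo orbit of $g$. If $\varepsilon$ is small, then $(H^\pm(x_k))$ is a $(b|\sigma^\pm|/L)$-pseudo orbit of $X_{\sigma^\pm}\circ g$, by uniform continuity of $H^\pm$. By Items 3 and 4 of Proposition~\ref{Prop:center}, the heights $a^\pm_k=c(x_k,H^\pm(x_k))$ satisfy
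\[
|a_k^\pm|\leq L\delta,\qquad F^0_k(a_k^+)\leq a^+_{k+1},\qquad F^0_k(a^-_k)\geq a^-_{k+1}.
\]
Define increasing homeomorphisms $\Phi_k$ by $\Phi_0=\id$ and $\Phi_{k+1}=F^0_k\circ\Phi_k$ for $k\in\Z$. Then $\Phi_k^{-1}(a^+_k)$ is non-decreasing in $k$, and $\Phi_k^{-1}(a_k^-)$ is non-increasing. Let $I_k$ be the compact interval with these two endpoints. For $j<k$ we get $\min I_j\leq\max I_k$ and $\max I_j\geq\min I_k$. So the intervals meet pairwise, and they have a common point $c$. Now $|\Phi_k(c)|\leq L\delta$, so the points $\gamma^0_k(\Phi_k(c))$ form an orbit of $g$. It stays within $L^2\delta+L\varepsilon$ of $\bx$. This proves (P1).

\paragraph{Chain recurrent orbits}
For each orbit $\bx$ of $g$, the orbits $H^\pm(\bx)$ are companions. By \eqref{Eq:order}, the compact set
\begin{equation}\label{Eq:V}
V^+=\{x\in M:c(x,H^+(x))\geq0\}
\end{equation}
is mapped by $g$ into the set where this height is positive, so $g(V^+)\subset\Int V^+$. A chain recurrent orbit is therefore contained in $V^+$ or disjoint from it. So $H^+(\bx)$ is above or below $\bx$, and the same argument applies to $H^-$. By Lemma~\ref{Lem:sides} the two companions are on opposite sides. One of the two arrangements occurs for arbitrarily small $\delta$. Hence every chain recurrent orbit is attracting or repelling, and Lemma~\ref{Lem:sides} gives (P2).

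Finally, let $x\in\CR(g)$. Take an $n$-periodic pseudo orbit through $x$ with small jumps, and a point $z$ that shadows it with precision less than $\delta_2/2$. A limit point $z'$ of $(g^{jn}(z))_{j\geq0}$ is chain recurrent, and both $z'$ and $g^n(z')$ shadow the pseudo orbit. By (P2) they coincide. The precision is arbitrary, so (P3) holds.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:A}}

We return to $f$ and assume that $\delta_2\leq\delta_1$. Item 1 is (P1). Periodic points are dense in $\CR(f)$ by (P3), and $f$ is expansive there by (P2).

\paragraph{The spectral decomposition}
Let $x,y\in\CR(f)$ be close. By (P1), some point $z$ follows the past of $x$ and the future of $y$ within $\delta_2$. By (P2) and compactness, $z$ is backward asymptotic to $x$ and forward asymptotic to $y$. The same holds with $x$ and $y$ exchanged, so they are in the same chain class. Thus the classes are open in $\CR(f)$, and there are finitely many.

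An orbit that stays near a class has both limit sets in that class, so it belongs to the class. Hence the classes are isolated. It follows that pseudo orbits in a class with small jumps are shadowed inside the class. So each class is transitive, and Item 2 is proved.

\begin{lemma}\label{Lem:types}
There is a partition $\CR(f)=\Lambda^s\sqcup\Lambda^u$ into compact invariant sets such that orbits in $\Lambda^s$ are attracting and orbits in $\Lambda^u$ are repelling.
\end{lemma}

\begin{proof}
Let $0<\delta<\delta_2$. By (P2) and compactness there is $t=t(\delta)\in(0,\delta]$ such that, for $|\tau|\leq t$, every $(\tau,\delta_2)$-companion of a chain recurrent orbit is a $(\tau,\delta)$-companion.

Let $\Lambda^s_\delta$ be the set of points of $\CR(f)$ whose orbit has a $(t,\delta)$-companion with all heights $\geq0$ and a $(-t,\delta)$-companion with all heights $\leq0$. Define $\Lambda_\delta^u$ with the opposite inequalities. Both sets are compact and invariant, and by \eqref{Eq:order} the inequalities are automatically strict. Lemma~\ref{Lem:sides} shows that $\Lambda^s_\delta\cap\Lambda^u_{\delta'}=\emptyset$ for all $\delta,\delta'$.

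Consider an $n$-periodic orbit of $f$, and the set of $\tau\in[-t,t]$ for which it has an $n$-periodic $(\tau,\delta_2)$-companion. This set is closed and contains $0$. It is open in $[-t,t]$ by Lemma~\ref{Lem:persist} and the choice of $t$. So it contains $\pm t$. By \eqref{Eq:order} and periodicity, each of the two companions obtained is above or below the orbit. By Lemma~\ref{Lem:sides} they are on opposite sides. With (P3) we conclude that $\CR(f)=\Lambda^s_\delta\sqcup\Lambda_\delta^u$, and that this partition does not depend on $\delta$.
\end{proof}

Put $W^u_\delta(x)=\{z:d(f^k(z),f^k(x))\leq\delta\text{ for all }k\leq0\}$.

\begin{lemma}\label{Lem:unstable}
There is $\delta_3>0$ such that for $x\in\Lambda^s$ the set $W^u_{\delta_3}(x)$ lies in the local strong unstable leaf of $x$.
\end{lemma}

\begin{proof}
Let $z\in W^u_{\delta_3}(x)$. If $\delta_3$ is small, the local strong unstable leaf of $z$ contains a point $z'\in W^u_{\delta_2}(x)$ with $(\exp_x^{-1}z')^u=0$. It is enough to show that $z'=x$.

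Suppose not. Put $x_k=f^k(x)$ and $v_k=\exp^{-1}_{x_k}f^k(z')$ for $k\leq0$. Claim~\ref{Claim:cone}, applied to $(v_k)$ and the zero orbit, gives $|v_0^c|>|v_0^{su}|$. By symmetry assume that $v_0^c>0$. Take a tame orbit $(\varphi^0_k(e_k),e_k)$ with $e_0>0$ very small. The Claim applies to its difference with $(v_k)$, so $e_k<v_k^c$ for all $k\leq0$.

The orbit of $x$ is attracting. So it has a companion above it with a parameter $\sigma>0$ and heights $(a_k)$ such that $a_0<e_0$. By \eqref{Eq:order},
\[
b\sigma\leq a_k<e_k<v_k^c\quad\text{for all }k\leq0.
\]
Hence any limit of $(x_k,f^k(z'))$ as $k\to-\infty$ is a pair of distinct points. This contradicts (P2).
\end{proof}

\begin{lemma}\label{Lem:shrink}
Let $V$ be compact, with $f(V)\subset V$ and $V\cap\CR(f)\subset\Lambda^s$. Then there is $\ell>0$ such that $\operatorname{length}f^n(\gamma)\to0$ as $n\to+\infty$, uniformly over center curves $\gamma$ of length at most $\ell$ that meet $V$.
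\end{lemma}

\begin{proof}
Put $\delta_4=\delta_3/2$. We claim that for each $\epsilon>0$ there is $N$ with the following property. If a center curve $\gamma$ meets $V$, if $n\geq N$, and if $\gamma,\dots,f^n(\gamma)$ have length at most $\delta_4$, then $f^n(\gamma)$ has length less than $\epsilon$.

Otherwise, the Arzel\`a--Ascoli theorem gives a center curve $\gamma_\infty$ of length at least $\epsilon$, through a point $x\in\bigcap_nf^n(V)$, whose backward iterates all have length at most $\delta_4$. The set $\alpha(x)$ lies in a chain class contained in $\Lambda^s$. By shadowing inside this class, there are $y\in\Lambda^s$ and $k_0<0$ with $d(f^k(x),f^k(y))\leq\delta_4$ for all $k\leq k_0$. So $f^{k_0}(\gamma_\infty)\subset W^u_{\delta_3}(f^{k_0}(y))$. By Lemma~\ref{Lem:unstable}, this center curve lies in a local strong unstable leaf, which is absurd.

Take $N$ for $\epsilon=\delta_4/\|Df\|$, and put $\ell=\delta_4\|Df\|^{-N}$. By induction, all forward iterates of a curve as in the statement have length at most $\delta_4$. The claim, with arbitrary $\epsilon$, now gives uniform convergence.
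\end{proof}

Lemmas~\ref{Lem:unstable} and~\ref{Lem:shrink} have analogues for $\Lambda^u$, with time reversed and the same proofs.

\paragraph{The trapping region}
Let $u=\dim E^u$. For $x\in\Lambda^s$ and small $\delta$, the set $W^u_\delta(x)$ lies in a $u$-dimensional disk. For $x\in\Lambda^u$ and every $\delta$, it contains a topological disk of dimension $u+1$. Indeed, apply the reversed Lemma~\ref{Lem:shrink} to the set $\Lambda^u$, and take the union of small strong unstable disks through a short center curve at $x$. The same description holds for $g$. By invariance of domain, a conjugacy from $g$ to $f$ maps $\Lambda^s(g)$ to $\Lambda^s(f)$ and $\Lambda^u(g)$ to $\Lambda^u(f)$.

By Item 1 of Lemma~\ref{Lem:sides}, the companion $H^+(\bx)$ is above $\bx$ for orbits in $\Lambda^s(g)$, and below $\bx$ for orbits in $\Lambda^u(g)$. So the set $V^+$ of \eqref{Eq:V} meets $\CR(g)$ exactly in $\Lambda^s(g)$. Its image $V$ under the conjugacy satisfies
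\[
f(V)\subset\Int V,\qquad V\cap\CR(f)=\Lambda^s,\qquad(M\setminus\Int V)\cap\CR(f)=\Lambda^u.
\]
Apply Lemma~\ref{Lem:shrink} to $V$ and its reversed version to $M\setminus\Int V$. This gives Item 3 and finishes the proof of Theorem~\ref{Thm:A}.\qed

\subsection{Proof of Theorem~\ref{Thm:B}}

We only use Item 3 of Theorem~\ref{Thm:A}, and the notation of Section~\ref{Sec:2} is no longer in force. We first construct hyperbolic diffeomorphisms $C^0$-close to $\Theta\circ f\circ\Theta^{-1}$. We then show that they are conjugate to it.

\paragraph{Coordinates along the flow}
In each of the three models, $B\circ\psi_s=\psi_{\kappa s}\circ B$ for a constant $\kappa>0$. Write $B_T(x)=\psi_{T(x)}(Bx)$ and $F=B_T=\Theta\circ f\circ\Theta^{-1}$. Then
\[
F(\psi_sx)=\psi_{s_1(x,s)}(Fx),\qquad s_1(x,s)=\kappa s+T(\psi_sx)-T(x).
\]
As $F$ is injective and $T$ is bounded, $s_1(x,\cdot)$ is an increasing homeomorphism of $\R$. Composing these maps and their inverses gives $s_n(x,\cdot)$ for $n\in\Z$, with $F^n(\psi_sx)=\psi_{s_n(x,s)}(F^nx)$.

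Let $V$ be given by Theorem~\ref{Thm:A}. Put $V_j=F^j(\Theta(V))$ and $W_j=M\setminus\Int V_j$. A center curve is short exactly when its diameter is small, and the same holds for orbit segments of $\psi$. So there is $s_*>0$ such that, uniformly for $|s|\leq s_*$,
\begin{equation}\label{Eq:shrink}
s_n(x,s)\to0\ \text{ on }V_0\text{ as }n\to+\infty,\qquad s_n(x,s)\to0\ \text{ on }W_0\text{ as }n\to-\infty.
\end{equation}

Let $Z$ generate $\psi$, and let a dot denote the derivative along $Z$. If $T'$ is smooth and $\kappa+\dot T'>0$, then $B_{T'}$ is a local diffeomorphism homotopic to $B$, hence a diffeomorphism.

\begin{lemma}\label{Lem:model}
There are $C^\infty$ functions $T'$, arbitrarily $C^0$-close to $T$ and with $\kappa+\dot T'>0$, such that $G=B_{T'}$ has the following property. There are $C>0$ and $\theta<1$ such that for all $n\geq0$,
\[
\|DG^nZ\|\leq C\theta^n\ \text{ on }V_2,\qquad\|DG^{-n}Z\|\leq C\theta^n\ \text{ on }W_{-2}.
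\]
\end{lemma}

\begin{proof}
We use Moser's method~\cite{Mo} along the orbits to replace the derivative of an iterate by its local average.

Fix a smooth function $\chi\colon M\to[0,1]$, equal to $1$ near $V_2$ and supported in $\Int V_1$. Take a small $\delta\in(0,s_*]$ with $\delta|\dot\chi|<1$. By \eqref{Eq:shrink}, there is $N$ such that $s_N(\cdot,\delta)\leq\delta/4$ on $V_0$ and $s_{-N}(\cdot,\delta)\leq\delta/4$ on $W_0$.

The average $T_0(x)=\epsilon^{-1}\int_0^\epsilon T(\psi_sx)\,ds$ satisfies $\kappa+\dot T_0=s_1(\cdot,\epsilon)/\epsilon>0$. Replacing $T$ in this integral by a smooth approximation, we obtain a smooth $T_0$, as close to $T$ as we wish, with $\kappa+\dot T_0>0$. Put $G_0=B_{T_0}$ and define functions $D_k>0$ by $DG_0^kZ=D_k\cdot Z\circ G_0^k$. If $T_0$ is close enough to $T$, then
\[
\frac1\delta\int_0^\delta D_N(\psi_sx)\,ds\leq\frac12\quad\text{for }x\in V_0,
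\]
and the same holds for $D_{-N}$ on $W_0$.

View $m=\sum_{k=0}^{N-1}D_k\geq1$ as a length density along the orbits. Its pull-back by $G_0$ is $m_0=m-1+D_N$. Define smooth functions $u$ and $\pi$ by
\[
u(x)=\int_0^1\!\int_0^{t\delta\chi(x)}D_N(\psi_sx)\,ds\,dt,\qquad\int_0^{\pi(x)}m_0(\psi_sx)\,ds=u(x),
\]
and put $P(x)=\psi_{\pi(x)}(x)$. Since $m_0\geq D_N$, we have $0\leq\pi\leq\delta\chi$. Differentiating along $Z$ gives
\[
(1+\dot\pi)\,m_0\circ P=m_0+\dot u=m-1+\bar D,\qquad
\bar D(x)=\int_0^1D_N(\psi_{t\delta\chi(x)}x)\big(1+t\delta\dot\chi(x)\big)\,dt>0.
\]
So $P$ is a diffeomorphism supported in $V_1$, and the pull-back of $m$ by $G_0\circ P$ is $m-1+\bar D$. On $V_2$ this is at most $m-\frac12$. Hence $G_0\circ P$ contracts the density $m$ by a uniform factor on $V_2$.

The same construction for $G_0^{-1}$ gives a diffeomorphism $Q$, supported in $W_{-1}$ and moving points along $\psi$ by a time at most $\delta$, such that $G_0^{-1}\circ Q$ uniformly contracts some density on $W_{-2}$. Put $G=Q^{-1}\circ G_0\circ P$. Then $G=B_{T'}$, and $T'\to T$ as $\delta\to0$ and $T_0\to T$. When the approximation is good enough, $V_1$ and $V_2$ are forward invariant under both $G_0$ and $G$, and $W_{-1}$ and $W_{-2}$ are backward invariant. Thus $G=G_0\circ P$ on $V_1$ and $G^{-1}=G_0^{-1}\circ Q$ on $W_{-1}$. The lemma follows.
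\end{proof}

\paragraph{Axiom A and strong transversality}
We use Ma\~n\'e's criterion~\cite{M1}: a diffeomorphism $G$ satisfies Axiom~A and strong transversality if $T_xM=E^+(x)+E^-(x)$ for all $x$, where
\[
E^\pm(x)=\{v\in T_xM:\|DG^nv\|\to0\text{ as }n\to\pm\infty\}.
\]
Take $G$ from Lemma~\ref{Lem:model}, so close to $F$ that $G(V_2)\subset V_2$, $G^{-1}(W_{-2})\subset W_{-2}$ and $G^5(V_{-2})\subset V_2$. Then each half-orbit eventually stays in $V_2$ or eventually stays in $W_{-2}$. In particular every orbit meets one of these sets, so $Z(x)\in E^+(x)\cup E^-(x)$.

In each of the three models, the action of $DG$ on $TM/\R Z$ is uniformly hyperbolic. In case (a) this uses $T'>0$. Lift a stable vector of the quotient at $x$ to $v\in T_xM$. With respect to a continuous complement of $\R Z$, the $Z$-component $\zeta_n$ of $DG^nv$ satisfies
\[
\zeta_{n+1}=(\kappa+\dot T')(G^nx)\,\zeta_n+e_n,
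\]
where $e_n$ decays exponentially and does not depend on the lift. If the forward orbit ends in $V_2$, then $\zeta_n\to0$ for every lift. If it stays in $W_{-2}$, the recursion is uniformly expanding, and $\zeta_n\to0$ for one value of $\zeta_0$. So stable vectors lift to $E^+(x)$. In the same way, unstable vectors lift to $E^-(x)$. The criterion applies.

\paragraph{The conjugacy}
Put $\Gamma_x(s)=\kappa s+T'(\psi_sx)-T(x)$, so that $G(\psi_sx)=\psi_{\Gamma_x(s)}(Fx)$. These maps are increasing homeomorphisms of $\R$. Let $\Gamma^n_x$, $n\in\Z$, be their compositions along the $F$-orbit of $x$. We look for a continuous function $\xi$ with
\begin{equation}\label{Eq:conj}
\xi(Fx)=\Gamma_x(\xi(x)).
\end{equation}
Then $H(x)=\psi_{\xi(x)}(x)$ satisfies $H\circ F=G\circ H$. The lifts $\widehat H_x(s)=s+\xi(\psi_sx)$ satisfy
\begin{equation}\label{Eq:lift}
\widehat H_{Fx}\circ s_1(x,\cdot)=\Gamma_x\circ\widehat H_x.
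\end{equation}

Fix $0<\rho_1\leq s_*/2$ such that $\psi_s(V_3)\subset V_2$ and $\psi_s(W_{-3})\subset W_{-2}$ for $|s|\leq\rho_1$. By \eqref{Eq:shrink} there are $\rho_2>0$ and $N'\geq1$ such that on $V_0$ we have $|s_n(\cdot,\pm\rho_2)|\leq\rho_1/2$ for all $n\geq0$, and $|s_{N'}(\cdot,\pm\rho_2)|\leq\rho_2/2$. The same holds on $W_0$ for negative times. If $T'$ is close to $T$, induction over blocks of length $N'$ gives
\begin{equation}\label{Eq:bounded}
\Gamma^n_x([-\rho_2,\rho_2])\subset[-\rho_1,\rho_1]\quad\text{for }x\in V_0,\ n\geq0,\text{ and for }x\in W_0,\ n\leq0.
\end{equation}
Let $\mathcal A=\bigcap_jV_j$, $\mathcal R=\bigcap_jW_j$ and $O=M\setminus(\mathcal A\cup\mathcal R)$.

\emph{Definition on $O$.} Fix a neighborhood $U$ of $\partial V_0$ whose closure is disjoint from $V_1\cup F(\overline U)$, and with $F(U)\subset V_0$. Fix a smooth $\beta\geq0$ with $|\dot\beta|<1$, equal to $0$ on $U$ and to a constant $\beta_0>0$ on $F(U)$. Assume that $|T'-T|<\beta_0$. Let $\xi_0$ be the pointwise median of $-\beta$, $\beta$ and $(T'-T)\circ F^{-1}$. Then $s\mapsto s+\xi_0(\psi_sx)$ is a median of three strictly increasing functions, so it is strictly increasing. Also, $\xi_0$ satisfies \eqref{Eq:conj} for $x\in U$.

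Each $F$-orbit in $O$ meets $V_0\setminus V_1$ exactly once. Put $\xi=\xi_0$ on this set and extend it by \eqref{Eq:conj}. Then $\xi=\xi_0$ also on $U\cup F(U)$. So $\xi$ is continuous on $O$. By \eqref{Eq:lift}, $\widehat H_x$ is strictly increasing near every $s$ with $\psi_sx\in O$. Since $|\xi_0|\leq\sup|T'-T|$, we get $|\xi|\leq\rho_1$ from \eqref{Eq:bounded} when $T'$ is close enough to $T$. All these closeness requirements depend only on $F$. We now fix $T'$ from Lemma~\ref{Lem:model} satisfying them.

\emph{Extension to $\mathcal A\cup\mathcal R$.} For $y\in V_{n+3}$, the segment $\psi_{[-\rho_1,\rho_1]}(F^{-n}y)$ lies in $V_2$. By Lemma~\ref{Lem:model}, the interval
\[
I_n(y)=\Gamma^n_{F^{-n}y}([-\rho_1,\rho_1])
\]
has length at most $C'\theta^n$, for a constant $C'$. If $y\in\mathcal A$, then \eqref{Eq:bounded} gives $\Gamma^j_{F^{-j}y}(0)\in I_n(y)$ for all $j\geq n$. So $\xi(y)=\lim_j\Gamma^j_{F^{-j}y}(0)$ exists. It satisfies \eqref{Eq:conj} and $|\xi|\leq\rho_1$. Now $\xi(y)\in I_n(y)$ for all $y$ in $V_{n+3}$, which is a neighborhood of $\mathcal A$. The endpoints of $I_n(y)$ are continuous in $y$, so $\xi$ is continuous at the points of $\mathcal A$. The extension to $\mathcal R$ is symmetric.

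\emph{Injectivity.} Suppose that some $\widehat H_x$ is not injective. After moving $x$ along its orbit, $\widehat H_x(0)=\widehat H_x(s)$ for some $s>0$. By \eqref{Eq:lift} and $|\xi|\leq\rho_1$, we have $0<s_n(x,s)\leq2\rho_1\leq s_*$ for all $n\in\Z$. If the segment $\psi_{[0,s]}(x)$ meets $\mathcal A$, then \eqref{Eq:shrink} applied to its backward iterates gives $s=0$. The case where it meets $\mathcal R$ is symmetric. Otherwise it lies in $O$, where $\widehat H_x$ is strictly increasing. Each case is a contradiction.

So every $\widehat H_x$ is a homeomorphism of $\R$. If the orbit of $x$ is closed, $\widehat H_x$ commutes with the translation by its period. Hence $H$ is a bijection on each orbit of $\psi$, and it is a homeomorphism of $M$. The homeomorphism $H\circ\Theta$ conjugates $f$ to $G$. This finishes the proof of Theorem~\ref{Thm:B}.\qed

\subsection{Proof of Corollary~\ref{Cor:C}}

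Artigue, Brum and Potrie~\cite{ABP} proved the following. Consider an expansive homeomorphism of a closed connected manifold of dimension at least $3$. If its topologically hyperbolic periodic points are dense, and one of them has a stable or unstable set of codimension one, then it is conjugate to a hyperbolic toral automorphism.

By the proof of Lemma~\ref{Lem:persist}, $f$ is conjugate to some $f_{\bar\tau}$ whose periodic points are all hyperbolic. By Theorem~\ref{Thm:A}, $f_{\bar\tau}$ is expansive on $M$ and its periodic points are dense. They are saddles in dimension three, so the codimension condition holds. The theorem above applies to $f_{\bar\tau}$.\qed

\end{document}
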